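\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Pt}{\mathcal{P}_2(\mathbb{R}^d)}
\newcommand{\Nw}{\mathcal{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Se}{\mathsf{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\title[Sharp rates in the slow diffusion limit]{Sharp convergence rates for gradient flows\\ in the slow diffusion limit}
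\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
As the diffusion exponent $m$ tends to infinity, gradient flows of aggregation-diffusion energies converge to gradient flows of a height constrained interaction energy. The best known rate in the 2-Wasserstein metric is $m^{-1/2}$, for potentials with bounded Hessian. We prove the rate $(\log m)/m$ in every dimension, with no smoothness assumption on the initial density or the free boundary. Our potentials also include the power laws of at most quadratic growth that are less singular than the Newtonian potential. For strictly compressive drifts the rate improves to $1/m$, and under uniform convexity it holds for all time. We show that both rates are optimal. The main tool is a Lipschitz stability estimate with respect to the pressure law, which we obtain by applying Kato's inequality to a dual problem.
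\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Swarms, crowds, and living tissues move under long range forces while resisting compression. A soft form of this resistance is described by the \emph{aggregation-diffusion equation}
\begin{equation}\label{AD}
\partial_t\rho_m+\nabla\cdot(\rho_m\, b[\rho_m])=\Delta\rho_m^m,\qquad b[\rho]:=-\nabla V-\nabla K*\rho,
\end{equation}
for a probability density on $\Rd$. Here $K$ is an interaction potential, $V$ is an external potential, and $m>1$. A hard form is described by the \emph{constrained aggregation equation}
\begin{equation}\label{CA}
\partial_t\rho+\nabla\cdot(\rho\, b[\rho])=\Delta\sigma,\qquad \rho\le1,\quad \sigma\ge0,\quad \sigma(1-\rho)=0,
\end{equation}
in which a pressure $\sigma$ acts only on the saturated region. These equations are the 2-Wasserstein gradient flows of
\[
\E_m(\rho)=\int\Big(V+\tfrac12K*\rho\Big)\rho+\frac1{m-1}\int\rho^m,\qquad
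\E_\infty(\rho)=\begin{cases}\int\big(V+\frac12K*\rho\big)\rho&\text{if }\rho\le1,\\+\infty&\text{otherwise.}\end{cases}
\]

The passage from \eqref{AD} to \eqref{CA} as $m\to+\infty$ is called the slow diffusion, incompressible, or Hele-Shaw limit. The constrained model and this limit have been studied extensively in connection with crowd motion, tumor growth, and chemotaxis \cite{MRS,PQV,KPW,HLP}. Craig and Topaloglu \cite[Theorem 1.10]{CT} proved that, for $V=0$ and well-prepared initial data, gradient flows of $\E_m$ converge along a subsequence to a gradient flow of $\E_\infty$. Their theorem covers the power laws
\begin{equation}\label{power}
K(x)=|x|^p/p\quad\text{and}\quad K(x)=|x|^q/q-|x|^p/p,\qquad 2-d\le p<q\le2,
\end{equation}
where $|x|^0/0$ means $\log|x|$. It rests on compactness and gives no rate.

The first rate in the 2-Wasserstein metric $d_W$ was $m^{-1/24}$, obtained by Alexander, Kim, and Yao for $K=0$ \cite{AKY}. Craig, Kim, and Yao gave a quantitative estimate for a related approximation with Newtonian attraction \cite{CKY}. David, D\k{e}biec, and Perthame reached $m^{-1/2}$ in $\dot H^{-1}$ for local drifts \cite{DDP}. The closest result to ours is due to David, M\'esz\'aros, and Santambrogio \cite[Theorem 2.4]{DMS}: if $V$ and $K$ have bounded Hessians, then
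\begin{equation}\label{old}
\sup_{t\le T}d_W(\rho_m(t),\rho(t))\le Cm^{-1/2},
\end{equation}
with $C$ independent of $T$ under uniform convexity. They asked whether \eqref{old} is sharp. Carrillo, Gwiazda, and Skrzeczkowski recovered the same exponent for $V=K=0$ by another method \cite{CGS}. Most recently, Pinheiro and Santambrogio showed that \emph{stationary states} with $K=0$ and a confining $V$ converge at the exact rate $1/m$ \cite{PS}. They left open whether this is also the rate of the evolution, locally or globally in time.

The purpose of this paper is to answer these questions. We show that the optimal rate for general potentials is $(\log m)/m$, so \eqref{old} is not sharp and the rate $1/m$ can fail. We also show that $1/m$ is the optimal rate for strictly compressive drifts, and that it holds globally in time under the convexity hypotheses of \cite{DMS}.

The exponent $1/2$ has a simple origin. The derivative of the squared distance contains a difference of pressures multiplied by a density defect of order $1/m$. Bounding the pressures by a constant gives \eqref{old}. It is hard to do better directly, because the limiting pressure may jump in time, for instance when saturated regions collide. We pass instead to a linear dual problem, where the same defect multiplies the total variation in time of the dual solution. We prove that this total variation is controlled by the Dirichlet energy of the data, uniformly over rough and degenerate diffusion coefficients (Lemma \ref{key}).

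\subsection{Assumptions on the Potentials}
Throughout, $d\ge1$ and $m\ge d+3$. Let $\Nw$ be the Newtonian potential, $\Delta\Nw=\delta_0$. Our standing hypothesis is the following.
\begin{enumerate}[label=(POT),leftmargin=4em]
\item\label{POT} $V,K\in W^{1,1}_{\rm loc}(\Rd)$, $\nabla V$ is Lipschitz, $K$ is even, and $\nabla K=k_1+k_2+\gamma\nabla\Nw$, where $k_1$ is Lipschitz, $k_2\in BV(\Rd;\Rd)$, and $\gamma\in\R$.
\end{enumerate}
We use two conditions on the drift of the limiting solution $\rho$.
\begin{enumerate}[label=(LIP),leftmargin=4em]
\item\label{LIP} There is $L\geq0$ such that $b[\rho(t)]$ is $L$-Lipschitz for all $t$.
\end{enumerate}
\begin{enumerate}[label=(COM),leftmargin=4em]
\item\label{COM} There is $\lambda>0$ such that $\nabla\cdot b[\rho(t)]\le-\lambda$ for all $t$.
\end{enumerate}

\begin{remark}[scope of the hypotheses]
When $\gamma=0$, \ref{LIP} holds automatically, with $L$ depending only on $V$ and $K$. This case contains all potentials with bounded Hessian, all power laws \eqref{power} with $p>2-d$, and the endpoint $p=1$ when $d=1$; see Proposition \ref{powerprop}. At the Newtonian endpoint in $d\ge2$, \ref{LIP} is an additional assumption on $\rho$, satisfied for instance by radial solutions. We claim no rate at that endpoint without it.
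\end{remark}

\begin{definition}[solutions]
A solution of \eqref{AD} on $[0,T]$ is a distributional solution $\rho_m\in C([0,T];\Pt)$, bounded in $L^m(\Rd)$, such that $\rho_m^m(t)\in W^{1,1}(\Rd)$ for a.e.\ $t$ and $\int_0^T\|\nabla\rho_m^m/\rho_m\|_{L^2(\rho_m)}^2\,dt<+\infty$. A solution of \eqref{CA} is a curve $\rho\in C([0,T];\Pt)$ that satisfies \eqref{CA} in distributions for some $\sigma\in L^2(0,T;H^1(\Rd))$.
\end{definition}

These are the usual gradient flow solutions. For their existence, see \cite[Theorems 1.7 and 1.10, Proposition 6.2]{CT} in the case of power laws, and \cite[Chapter 11]{AGS} and \cite{DMS} in the case of bounded Hessians.

\subsection{Main Results}
Our first result gives the rate on bounded time intervals.

\begin{theorem}[rate of convergence of gradient flows]\label{main}
Assume \ref{POT}. Let $\rho$ be a solution of \eqref{CA} on $[0,T]$ satisfying \ref{LIP}, and let $\rho_m$ be a solution of \eqref{AD} with $\|\rho_m(0)\|_m\le R$. Then
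\begin{equation}\label{rate1}
\sup_{t\le T}d_W(\rho_m(t),\rho(t))\le C\Big(d_W(\rho_m(0),\rho(0))+\frac{\log m}{m}\Big).
\end{equation}
If \ref{COM} also holds, then
\begin{equation}\label{rate2}
\sup_{t\le T}d_W(\rho_m(t),\rho(t))\le C\Big(d_W(\rho_m(0),\rho(0))+\frac1m\Big).
\end{equation}
The constants depend only on $d,V,K,L,R,T$ and, in \eqref{rate2}, on $\lambda$.
\end{theorem}

\begin{remark}[initial data]
If $\rho_m(0)=\rho(0)$, one may take $R=1$. For $\gamma=0$, the constant in \eqref{rate1} is then the same for every initial density $\rho(0)\le1$ in $\Pt$.
\end{remark}

Under convexity assumptions, the estimate is uniform in time.

\begin{theorem}[global rate]\label{global}
Assume \ref{POT} with $\gamma=0$, and suppose $V-\lambda_V|x|^2/2$ and $K-\lambda_K|x|^2/2$ are convex. Let $\rho_m$ and $\rho$ solve \eqref{AD} and \eqref{CA} on every interval $[0,T]$, with $\|\rho_m(0)\|_m\le R$. Suppose that either
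\begin{enumerate}[label=(\alph*)]
\item $\lambda:=\min\{\lambda_V,\lambda_V+\lambda_K\}>0$; or
\item $V=0$, $\lambda:=\lambda_K>0$, and $\rho_m(0)$ and $\rho(0)$ have the same center of mass.
\end{enumerate}
Then there is $C=C(d,V,K,\lambda,R)$ such that
\[
d_W(\rho_m(t),\rho(t))\le e^{-\lambda t/2}d_W(\rho_m(0),\rho(0))+\frac Cm\qquad\text{for all }t\ge0.
\]
\end{theorem}

Neither rate can be improved.

\begin{theorem}[sharpness]\label{sharp}
Assume \ref{POT}. Let $T>0$, let $\Omega$ be a bounded open set of volume one, and let $\rho_m$ solve \eqref{AD} with $\rho_m(0)=\chi_\Omega$. Set $e_m=\sup_{t\le T}d_W(\rho_m(t),\chi_\Omega)$. In both cases below, $\chi_\Omega$ is a stationary solution of \eqref{CA}.
\begin{enumerate}[label=(\roman*)]
\item If $b[\chi_\Omega]$ is Lipschitz and vanishes on $\Omega$, then $\liminf_{m\to\infty}me_m/\log m>0$.
\item If $V=|x|^2/2$, $K=0$, and $\Omega$ is a ball centered at $0$, then $\liminf_{m\to\infty}me_m>0$.
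\end{enumerate}
\end{theorem}

\begin{remark}[examples]
Part (i) applies to $V=K=0$ with any $\Omega$. It also applies to $V=0$ and the repulsive-attractive potential $K=|x|^2/(2d)-\Nw$ with $\Omega$ a centered ball, since $\nabla\Nw*\chi_\Omega=x/d$ in $\Omega$.
\end{remark}

We deduce \eqref{rate1} from a stability theorem in which the pressure need not be a function of the density. Let $b:[0,T]\times\Rd\to\Rd$ be continuous and $L$-Lipschitz in $x$. We call $(\mu,P)$ an \emph{admissible pair} for $b$ if $\mu\in C([0,T];\Pt)$ has bounded density, $0\le P\in L^2(0,T;H^1(\Rd))$, and
\[
\partial_t\mu+\nabla\cdot(\mu b)=\Delta P\ \text{ in distributions},\qquad \mu\ge\tfrac12\ \text{ a.e.\ on }\{P>0\}.
\]

\begin{theorem}[stability with respect to the pressure law]\label{stab}
Let $(\mu_1,P_1)$ and $(\mu_2,P_2)$ be admissible pairs for $b$ with $\mu_1(0)=\mu_2(0)$. There is $C=C(d,L,T)$ such that, for every $\eta>0$,
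\[
\sup_{t\le T}d_W(\mu_1(t),\mu_2(t))\le C\eta+C\Big(\int_0^T\!\!\int\big[(P_1-P_2)(\mu_2-\mu_1)-\eta|P_1-P_2|\big]_+\Big)^{1/2}.
\]
\end{theorem}

\begin{remark}[approximate constraints]
Suppose that $\mu_i\le1+\eta/2$ everywhere and $\mu_i\ge1-\eta/2$ on $\{P_i>0\}$. Then the integral vanishes. Thus an error of size $\eta$ in the constraint moves the solution by $O(\eta)$, whereas the usual energy method gives $O(\sqrt\eta)$.
\end{remark}

\subsection{Outline and Notation}
Section \ref{sec:prelim} recalls facts on the Wasserstein metric and introduces Lagrangian coordinates. Section \ref{sec:pot} treats the interaction potentials. In section \ref{sec:stab} we prove Theorem \ref{stab}. In section \ref{sec:frozen} we obtain both rates for a prescribed drift and a truncated pressure law, and in section \ref{sec:conv} we deduce Theorems \ref{main} and \ref{global}. Section \ref{sec:sharp} proves Theorem \ref{sharp}. Two standard arguments are deferred to the appendix.

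We write $\Pt$ for the probability measures with finite second moment $M_2$, and we identify measures with their densities. The norm of $L^r(\Rd)$ is $\|\cdot\|_r$. Unmarked integrals are over $\Rd$ with respect to Lebesgue measure. The constant $C$ may change from line to line and is independent of $m$ unless stated otherwise.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Wasserstein Metric and Internal Energies}
Suppose $\mu(t)$ is a narrowly continuous curve of probability measures, starting in $\Pt$, that solves $\partial_t\mu+\nabla\cdot(\mu\bv)=0$ with $\|\bv\|_{L^2(\mu)}\in L^1(0,T)$. By \cite[Theorem 8.3.1]{AGS}, it is absolutely continuous and
\begin{equation}\label{BB}
d_W(\mu(s),\mu(t))\le\int_s^t\|\bv\|_{L^2(\mu)}\,d\tau.
\end{equation}
Let $\nu(t)$ be a second such curve, with velocity $\bw$. If both curves have densities and $\bt=\bt_\mu^\nu$ is the optimal map, then by \cite[Theorem 8.4.7, Remark 8.4.8, Lemma 4.3.4]{AGS},
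\begin{equation}\label{dW}
\frac12\frac d{dt}d_W^2(\mu,\nu)\le\int\la\bv-\bw\circ\bt,\id-\bt\ra\,d\mu\qquad\text{for a.e.\ }t.
\end{equation}

We will use the pressure law $s^m$ and a truncation of it. For $\delta\in\{0,m^{-2}\}$, define
\[
\beta_\delta(s)=(s^m-\delta)_+,\qquad f_\delta(s)=s\int_0^s\frac{\beta_\delta(r)}{r^2}\,dr,\qquad \Se_\delta(\mu)=\int f_\delta(\mu).
\]
Then $sf_\delta'-f_\delta=\beta_\delta$ and $f_0(s)=s^m/(m-1)$. The truncated law vanishes exactly on $[0,s_*]$, where
\[
s_*:=m^{-2/m}\ge\tfrac12\qquad(\text{recall that }m\ge4).
\]
The ratio $\beta_\delta(r)/r^m$ is nondecreasing, and $\int_0^\infty\min\{r^m,\delta\}r^{-2}\,dr\le3\delta$. Hence, for probability densities $\mu\in L^m(\Rd)$,
\begin{equation}\label{Sbounds}
(m-1)\Se_\delta(\mu)\le\int\beta_\delta(\mu),\qquad 0\le\Se_0(\mu)-\Se_\delta(\mu)\le3\delta.
\end{equation}

The function $f_\delta$ is convex, $C^1$, superlinear, and doubling. It satisfies McCann's condition, since $s^{1/d-1}\beta_\delta(s)$ is nondecreasing. Therefore $\Se_\delta$ is convex along Wasserstein geodesics \cite[Proposition 9.3.9]{AGS}. If $\mu\in\Pt\cap L^m(\Rd)$, $P=\beta_\delta(\mu)\in W^{1,1}(\Rd)$, and $\nabla P/\mu\in L^2(\mu)$, then \cite[Theorem 10.4.6]{AGS} gives
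\begin{equation}\label{subdiff}
\Se_\delta(\nu)-\Se_\delta(\mu)\ge\int\la\nabla P,\bt_\mu^\nu-\id\ra\qquad\text{for all }\nu\in\Pt.
\end{equation}
Finally, consider a curve as above that is bounded in $L^m(\Rd)$ and along which $\|\bv\|_{L^2(\mu)}$ and $\|\nabla P/\mu\|_{L^2(\mu)}$ are square integrable in time. By \cite[Corollary 2.4.10 and Section 10.1.2]{AGS}, $\Se_\delta(\mu(t))$ is absolutely continuous and
\begin{equation}\label{chain}
\frac d{dt}\Se_\delta(\mu)=\int\la\nabla P,\bv\ra\qquad\text{for a.e.\ }t.
\end{equation}

\subsection{Lagrangian Coordinates}\label{sec:lag}
Let $b$ be continuous and $L$-Lipschitz in $x$, and let $X_t$ be its flow, with $X_0=\id$. The maps $X_t$ and $X_t^{-1}$ are $e^{LT}$-Lipschitz, and $t\mapsto DX_t$ is Lipschitz with values in $L^\infty$. The Jacobian $J=\det DX$ satisfies
\begin{equation}\label{liouville}
\partial_tJ=J\,(\nabla\cdot b)\circ X\qquad\text{a.e.}
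\end{equation}
Define the symmetric matrices $A_0=J(DX)^{-1}(DX)^{-\mathsf T}$ and $A=e^{\omega t}A_0$. If $\omega=\omega(d,L,T)>0$ is large enough, then for some $\Lambda=\Lambda(d,L,T)$,
\begin{equation}\label{Abounds}
\Lambda^{-1}\le A\le\Lambda,\qquad0\le\partial_tA\le\Lambda,\qquad\Lambda^{-1}\le J\le\Lambda,\qquad|\partial_tJ|\le\Lambda.
\end{equation}
The factor $e^{\omega t}$ serves only to make $A$ nondecreasing in time.

Write $\bar f(t,x)=f(t,X_t(x))$. The \emph{Lagrangian variables} of an admissible pair $(\mu,P)$ are
\[
n=J\bar\mu=(X_t^{-1})_\#\mu,\qquad q=e^{-\omega t}\bar P\in L^2(0,T;H^1(\Rd)).
\]
For $\varphi\in C_c^\infty(\Rd)$, the function $\varphi\circ X_t^{-1}$ is Lipschitz, compactly supported, and annihilated a.e.\ by $\partial_t+b\cdot\nabla$. Using it as a test function and changing variables gives
\begin{equation}\label{lag}
n(t)=\mu(0)+\nabla\cdot\int_0^tA\nabla q\,ds\qquad\text{for all }t\in[0,T].
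\end{equation}

We will often use the following Poincar\'e inequality, proved in the appendix. If $r\in\{1,2\}$, $f\in W^{1,r}(\Rd)$, and $|E|<+\infty$, then
\begin{equation}\label{poincare}
\|f\|_r\le2\|f\|_{L^r(E^c)}+C_d|E|^{1/d}\|\nabla f\|_r.
\end{equation}

\section{Interaction Potentials}\label{sec:pot}

We first check the hypotheses for the examples in the introduction.

\begin{proposition}\label{powerprop}
The power laws \eqref{power} satisfy \ref{POT}, and one may take $\gamma=0$ if $p>2-d$ or $d=1$. Under \ref{POT}, a solution $\rho$ of \eqref{CA} satisfies \ref{LIP}, with $L=L(V,K)$, if $\gamma=0$ or if $\rho$ is radial. Whenever \ref{LIP} holds, $b[\rho]$ is continuous in $(t,x)$.
\end{proposition}

\begin{proof}
By linearity it suffices to consider $\nabla K=|x|^{p-2}x$ with $2-d\le p\le2$. Let $\zeta\in C_c^\infty(\Rd)$ equal one near the origin. Then $(1-\zeta)\nabla K$ is Lipschitz, and $\zeta\nabla K\in BV$ if $p>2-d$ or $p=d=1$. If $p=2-d$, then $\nabla K$ is a multiple of $\nabla\Nw$.

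For a probability density $\rho\le1$ we have $\Lip(k_1*\rho)\le\Lip(k_1)$ and $\Lip(k_2*\rho)\le|Dk_2|(\Rd)$. If $\rho$ is radial, with mean $a(x)\in[0,1]$ over $B_{|x|}(0)$, then the eigenvalues of $D^2\Nw*\rho$ are $a/d$ and $\rho-(d-1)a/d$, which lie in $[-1,1]$.

Finally, $k_2+\gamma\nabla\Nw\in L^1+C_b$, and $\rho(t)$ is continuous both in $d_W$ and weakly-* in $L^\infty$. So $b[\rho(t)](x)$ is continuous in $t$ for each $x$, and \ref{LIP} gives joint continuity.
\end{proof}

Next we estimate how the force depends on the density. The argument is that of Loeper \cite{Loeper}, in the $L^r$ form used in \cite[Section 3]{CT}. We keep track of the loss in the exponent, which costs only $O(1/m)$.

\begin{proposition}[stability of the force]\label{force}
Assume \ref{POT} and let $k=k_2+\gamma\nabla\Nw$. Then
\begin{equation}\label{kinf}
\|k*\nu\|_\infty\le C(1+\|\nu\|_m)\qquad\text{for all }\nu\in\Pt\cap L^m(\Rd).
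\end{equation}
If $\nu_0,\nu_1\in\Pt$ and $\|\nu_i\|_m\le R$, then for some $C=C(d,K,R)$,
\[
\|b[\nu_0]-b[\nu_1]\|_{L^2(\nu_0)}\le C\big(d_W(\nu_0,\nu_1)+1/m\big).
\]
\end{proposition}

\begin{proof}
By the Sobolev embedding of $BV$, we have $k\in L^{(d+1)/d}+L^\infty$. Since $m\ge d+1$, this gives \eqref{kinf}.

Let $D=d_W(\nu_0,\nu_1)$. Since $\|k_1*(\nu_0-\nu_1)\|_\infty\le\Lip(k_1)D$, it remains to estimate $f=k*(\nu_0-\nu_1)$. Let $r=2m/(m+1)$, with conjugate exponent $r'=2m/(m-1)\in[2,3]$. By H\"older's inequality,
\begin{equation}\label{holder}
\|g\|_{L^2(\nu)}\le\|\nu\|_m^{1/2}\|g\|_{r'}.
\end{equation}
Given $\varphi\in C_c^\infty(\Rd;\Rd)$, let $\Phi(y)=\int\la k(x-y),\varphi(x)\ra\,dx$, a smooth Lipschitz function. Young's inequality and the Calder\'on--Zygmund inequality give $\|\nabla\Phi\|_{r'}\le C\|\varphi\|_{r'}$, uniformly for $r'\in[2,3]$. The geodesic $\nu_s$ from $\nu_0$ to $\nu_1$ satisfies $\|\nu_s\|_m\le R$, by convexity of $\Se_0$. Hence
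\[
\Big|\int\la f,\varphi\ra\Big|=\Big|\int\Phi\,d(\nu_0-\nu_1)\Big|\le D\int_0^1\|\nabla\Phi\|_{L^2(\nu_s)}\,ds\le CD\|\varphi\|_{r'}.
\]
Thus $\|f\|_r\le CD$. With $\theta=r/r'=(m-1)/(m+1)$, \eqref{holder} and \eqref{kinf} yield
\[
\|f\|_{L^2(\nu_0)}\le C\|f\|_r^\theta\|f\|_\infty^{1-\theta}\le C(D+1/m)^\theta\le Cm^{2/(m+1)}(D+1/m).
\]
Since $m^{2/(m+1)}\le3$, the result follows.
\end{proof}

\section{Stability with Respect to the Pressure Law}\label{sec:stab}

In this section we prove Theorem \ref{stab}. By \eqref{lag}, the difference of the two densities is the divergence of a flux. We show that this flux is supported where one of the densities is bounded below, and we then estimate it in $L^2$ by duality.

\subsection{Persistence of the Density}
The following lemma says that a trajectory which has once carried pressure keeps a positive density. For monotonicity along streamlines in the setting of viscosity solutions, see \cite{KPW}.

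\begin{lemma}[persistence]\label{persist}
Let $(n,q)$ be the Lagrangian variables of an admissible pair, let $t\in(0,T]$, and let $c\in L^\infty(\Rd)$. Suppose that $n(s,x)\ge c(x)$ for a.e.\ $(s,x)\in(0,t)\times\Rd$ with $q(s,x)>0$. Then $n(t)\ge c$ a.e.\ on $\{\int_0^tq\,ds>0\}$.
\end{lemma}

\begin{proof}
Let $Q(s)=\int_s^tq\,d\tau$. For $0\le\zeta\in C_c^\infty(\Rd)$ and $k>0$, set $\phi=\zeta e^{-kQ}$. Then $\phi\in L^2(0,t;H^1)$ and $0\le\partial_s\phi=kq\phi\in L^2(0,t;L^2)$. After mollification in $x$, we may use $\phi$ as a test function in \eqref{lag}. This gives
\begin{multline*}
\int(n(t)-c)\zeta-\int(n(0)-c)\phi(0)\\
=\int_0^t\!\!\int k(n-c)q\phi+k\phi\la A\nabla q,\nabla Q\ra-e^{-kQ}\la A\nabla q,\nabla\zeta\ra.
\end{multline*}
The first term on the right is nonnegative by hypothesis. For the second, let $G=\la A\nabla Q,\nabla Q\ra\ge0$. Then $G(t)=0$, and $\partial_sA\ge0$ implies $2\la A\nabla q,\nabla Q\ra\ge-\partial_sG$. So for a.e.\ $x$,
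\[
2\int_0^t\phi\la A\nabla q,\nabla Q\ra\,ds\ge\phi(0)G(0)+\int_0^tG\,\partial_s\phi\,ds\ge0.
\]
Since $q\ge0$, we have $q=0$, and hence $\nabla q=0$, a.e.\ on $\{Q=0\}$. The third term therefore tends to zero as $k\to+\infty$, by dominated convergence. As $\zeta$ is arbitrary, we conclude that $n(t)-c\ge(n(0)-c)\chi_{\{Q(0)=0\}}$ a.e.
\end{proof}

\subsection{The Dual Problem}
The next lemma is the central estimate of the paper. The bounds on $\xi$ and $au^2$ are the classical energy bounds of the duality method \cite{Vazquez,PiSc}. The bound on $\int a|u|\,dt=\int|\partial_ty|\,dt$ is what improves the rate. To obtain it, we test Kato's inequality \cite{Kato} against a time primitive, in the manner of Oleinik's test function (see \cite{Vazquez}).

\begin{lemma}[total variation of the dual solution]\label{key}
Let $A$ be a symmetric matrix field and $a$ a function on $[0,T]\times\Rd$, both smooth with bounded derivatives of every order. Suppose that
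\[
\Lambda^{-1}\le A\le\Lambda,\qquad-\Lambda\le\partial_tA\le\Lambda,\qquad0<\inf a\le\sup a<+\infty,
\]
and that $a\le1$ on $[0,T]\times U^c$ for some set $U$ with $|U|\le M$. Given $F\in C_c^\infty(\Rd;\Rd)$, let $y$ solve
\[
\partial_ty=au,\qquad u=\nabla\cdot(A\xi),\qquad\xi=F+\nabla y,\qquad y(0)=0.
\]
Then, with $C$ depending only on $d,\Lambda,M,T$,
\[
\sup_{t\le T}\|\xi(t)\|_2^2+\int_0^T\!\!\int au^2+\Big\|\int_0^Ta|u|\,dt\Big\|_2^2\le C\|F\|_2^2.
\]
\end{lemma}

\begin{proof}
The equations in this proof are linear and uniformly parabolic, with smooth coefficients and rapidly decaying data. Their solutions are smooth and rapidly decaying in $x$, which justifies the integrations by parts. Since $\partial_t\xi=\nabla(au)$,
\[
\frac d{dt}\int\la A\xi,\xi\ra=\int\la\partial_tA\,\xi,\xi\ra-2\int au^2.
\]
Gronwall's inequality gives the first two bounds.

For the third, we start with a homogeneous problem. Let $s\in[0,T]$, let $G_s$ be a Schwartz vector field, and let $h$ solve
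\begin{equation}\label{hom}
\partial_th=\nabla\cdot\big(A\nabla(ah)\big)\quad\text{on }[s,T],\qquad h(s)=\nabla\cdot G_s.
\end{equation}
We claim that
\begin{equation}\label{claim}
\Big\|\int_s^Ta|h|\,dt\Big\|_2\le C\|G_s\|_2.
\end{equation}
The field $G(t)=G_s+\int_s^tA\nabla(ah)\,d\tau$ has divergence $h$, so
\[
\frac d{dt}\int\la A^{-1}G,G\ra=\int\la\partial_t(A^{-1})G,G\ra-2\int ah^2.
\]
It follows that
\begin{equation}\label{ah2}
\int_s^T\!\!\int ah^2\le C\|G_s\|_2^2.
\end{equation}

Now define $\ell(t)=\int_s^ta|h|\,d\tau$. This function is nonnegative and Lipschitz in time with values in $H^1(\Rd)$. Multiply \eqref{hom} by $\ell\tanh(ah/\epsilon)$, integrate by parts, and discard the nonpositive term in which the derivative falls on $\tanh$. Letting $\epsilon\to0$ and using $\sgn(ah)=\sgn h$, we obtain Kato's inequality in the form
\[
\int\ell\,\partial_t|h|\le-\int\la A\nabla|ah|,\nabla\ell\ra=-\int\la A\nabla\partial_t\ell,\nabla\ell\ra.
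\]
Since $|h|\,\partial_t\ell=ah^2$, this gives
\[
\frac d{dt}\Big(\int|h|\ell+\frac12\int\la A\nabla\ell,\nabla\ell\ra\Big)\le\int ah^2+\frac12\int\la\partial_tA\,\nabla\ell,\nabla\ell\ra.
\]
Both terms in parentheses are nonnegative and vanish at $t=s$. Gronwall's inequality and \eqref{ah2} yield $\|\nabla\ell(T)\|_2\le C\|G_s\|_2$. On $U^c$ we have $a\le1$, so $\ell(T)^2\le T\int_s^Tah^2\,dt$ there. Thus \eqref{claim} follows from \eqref{ah2} and \eqref{poincare}.

Finally, $u$ satisfies
\[
\partial_tu=\nabla\cdot\big(A\nabla(au)\big)+\nabla\cdot(\partial_tA\,\xi),\qquad u(0)=\nabla\cdot(A(0)F).
\]
By Duhamel's formula, Minkowski's inequality, and \eqref{claim},
\[
\Big\|\int_0^Ta|u|\,dt\Big\|_2\le C\|A(0)F\|_2+C\int_0^T\|\partial_tA\,\xi\|_2\,ds\le C\|F\|_2.\qedhere
\]
\end{proof}

We now apply this lemma with a coefficient built from the two solutions.

\begin{proposition}[flux estimate]\label{flux}
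Let $A$ be as in section \ref{sec:lag}. Let $w\in L^2(0,T;H^1(\Rd))$ vanish outside $(0,T)\times E$, where $|E|\le M$. Set $j(t)=\int_0^tA\nabla w\,ds$, and suppose $z=\nabla\cdot j$ belongs to $(L^2\cap L^\infty)((0,T)\times\Rd)$. Then for all $\eta>0$ and $t\le T$,
\[
\|j(t)\|_2\le C\big(\eta+\mathcal R^{1/2}\big),\qquad\mathcal R:=\int_0^T\!\!\int\big[-wz-\eta|w|\big]_+,
\]
where $C$ depends only on $d$, $\Lambda$, $M$, and an upper bound for $T$.
\end{proposition}

\begin{proof}
The constant in Lemma \ref{key} may be taken nondecreasing in $T$, so it suffices to treat $t=T$. With $\sgn0=0$, define
\[
r=(-z\sgn w-\eta)_+,\qquad a=\frac{|w|}{z\sgn w+2\eta+2r},\qquad g=2(\eta+r)\sgn w.
\]
The denominator is at least $\eta+r$. Consequently,
\begin{equation}\label{adef}
w=a(z+g),\qquad0\le a\le|w|/\eta,\qquad\int_0^T\!\!\int ar^2\le\int_0^T\!\!\int|w|r=\mathcal R.
\end{equation}
The functions $a,r,g$ vanish outside $(0,T)\times E$, and $r$ and $g$ are bounded.

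Choose an open set $U\supset E$ with $|U|\le M+1$. For $\kappa\in(0,1]$, choose $0\le\alpha_\kappa\in C_c^\infty((0,T)\times U)$ with $\|\alpha_\kappa-a\|_{L^2_{t,x}}\le\kappa$, and put $a_\kappa=\alpha_\kappa+\kappa$. Extend $A$ to be constant in time outside $[0,T]$ and mollify it. This gives smooth $A_\kappa\to A$ a.e., with the same bounds as $A$.

Fix $F\in C_c^\infty(\Rd;\Rd)$ with $\|F\|_2\le1$, and solve the backward problem
\[
\partial_ty=-a_\kappa u,\qquad u=\nabla\cdot(A_\kappa\xi),\qquad\xi=F+\nabla y,\qquad y(T)=0.
\]
After reversing time, Lemma \ref{key} applies with a constant independent of $\kappa$. Since $j(0)=0$ and $\xi(T)=F$,
\begin{align*}
\int\la j(T),F\ra&=\int_0^T\!\!\int\la A\nabla w,\xi\ra+\la j,\nabla\partial_ty\ra\\
&=\int_0^T\!\!\int\la(A-A_\kappa)\nabla w,\xi\ra+(a_\kappa z-w)u\\
&=\int_0^T\!\!\int\la(A-A_\kappa)\nabla w,\xi\ra+(a_\kappa-a)(z+g)u-a_\kappa gu.
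\end{align*}
The first term tends to zero with $\kappa$, because $(A-A_\kappa)\nabla w\to0$ in $L^2_{t,x}$. So does the second, because $\|(a_\kappa-a)(z+g)\|_{L^2_{t,x}}=O(\kappa)$ and $\|u\|_{L^2_{t,x}}\le C\kappa^{-1/2}$. The third is bounded in absolute value by
\[
2\eta|E|^{1/2}\Big\|\int_0^Ta_\kappa|u|\,dt\Big\|_2+2\Big(\int_0^T\!\!\int a_\kappa r^2\Big)^{1/2}\Big(\int_0^T\!\!\int a_\kappa u^2\Big)^{1/2}.
\]
By Lemma \ref{key} and \eqref{adef}, the upper limit of this expression as $\kappa\to0$ is at most $C(\eta+\mathcal R^{1/2})$. Taking the supremum over $F$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Fix $t\in(0,T]$. Let $(n_i,q_i)$ be the Lagrangian variables, and set
\begin{equation}\label{diffs}
z=n_1-n_2,\quad w=q_1-q_2,\quad j(t)=\int_0^tA\nabla w\,ds,\quad E_t=\Big\{\int_0^t(q_1+q_2)\,ds>0\Big\}.
\end{equation}
By \eqref{lag}, $z=\nabla\cdot j$. Lemma \ref{persist} with $c=1/(2\Lambda)$ shows that
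\begin{equation}\label{Et}
\max\{n_1(t),n_2(t)\}\ge1/(2\Lambda)\ \text{ a.e.\ on }E_t,\qquad\text{and hence }|E_t|\le4\Lambda.
\end{equation}
Moreover, $w$ and $\nabla w$ vanish a.e.\ on $(0,t)\times E_t^c$, so $j(t)=0$ a.e.\ on $E_t^c$.

The curve $\nu_\theta=(1-\theta)n_1(t)+\theta n_2(t)$ solves $\partial_\theta\nu_\theta+\nabla\cdot j(t)=0$, and $\nu_\theta\ge\min\{\theta,1-\theta\}/(2\Lambda)$ on $E_t$. By \eqref{BB} and the Lipschitz bound on $X_t$,
\begin{equation}\label{Wj}
d_W(\mu_1(t),\mu_2(t))\le e^{LT}\int_0^1\Big(\int_{E_t}\frac{|j(t)|^2}{\nu_\theta}\Big)^{1/2}d\theta\le C\|j(t)\|_2.
\end{equation}
Since $J\le\Lambda$ and $\omega>0$,
\[
\big[-wz-\Lambda\eta|w|\big]_+\le J\big[(\bar P_1-\bar P_2)(\bar\mu_2-\bar\mu_1)-\eta|\bar P_1-\bar P_2|\big]_+.
\]
We apply Proposition \ref{flux} on $[0,t]$, with $\Lambda\eta$ in place of $\eta$, and change variables to conclude.
\end{proof}

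\section{Convergence for a Prescribed Drift}\label{sec:frozen}

Following an idea from \cite{CKY}, we compare both flows with a diffusion equation driven by the drift of the limit. We also truncate its pressure law, so that its solution is an admissible pair. We begin with a bound that applies with or without truncation.

\begin{lemma}[uniform $L^m$ bound]\label{Lm}
Let $\delta\in\{0,m^{-2}\}$. Suppose $\mu\in C([0,T];\Pt)$ is bounded in $L^m(\Rd)$ and solves
\[
\partial_t\mu+\nabla\cdot(\mu(b_1+b_2))=\Delta P,\qquad P=\beta_\delta(\mu).
\]
Assume that $P(t)\in W^{1,1}(\Rd)$ for a.e.\ $t$, and that $I:=\|\nabla P/\mu\|_{L^2(\mu)}$ and $\|b_1\|_{L^2(\mu)}$ belong to $L^2(0,T)$. If $\Lip(b_1(t))\le M$ and $\|b_2(t)\|_\infty\le M(1+\|\mu(t)\|_m)$ for all $t$, then
\[
\int\mu^m(t)\le\int\mu^m(0)+C(d,M)\qquad\text{for all }t\in[0,T].
\]
\end{lemma}

\begin{proof}
Let $Y=(m-1)\Se_\delta(\mu)$. We have $\min\{P,1\}\le\mu$, $|\{P>1\}|\le1$, and $\|\nabla P\|_1\le I$. By \eqref{Sbounds} and \eqref{poincare},
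\[
\int\mu^m-1\le Y\le\int P\le1+\|(P-1)_+\|_1\le1+CI.
\]
In particular, $\|\mu\|_m\le C(1+I)^{1/4}$. By \eqref{chain},
\[
\frac{Y'}{m-1}=-I^2-\int P\,\nabla\cdot b_1+\int\la\nabla P,b_2\ra\le-I^2+C(1+I)^{5/4}.
\]
The right side is negative when $I$ is large, and $I$ is large whenever $Y$ is. Hence $Y(t)\le\max\{Y(0),C\}$. Since $Y(0)\le\int\mu^m(0)$, the result follows.
\end{proof}

In the rest of this section, $\delta=m^{-2}$ and $b$ is continuous and $L$-Lipschitz in $x$. The next lemma is proved in the appendix.

\begin{lemma}[truncated equation]\label{exist}
For every $\rho_0\in\Pt$ with $\rho_0\le1$, there is an admissible pair $(\mu,P)$ for $b$ with $\mu(0)=\rho_0$ and $P=\beta_\delta(\mu)$.
\end{lemma}

For this pair, $|\{P(t)>0\}|\le2$ and $|\nabla P|^2/\mu\le2|\nabla P|^2$, so Lemma \ref{Lm} applies with $b_2=0$. By convexity, $s^{m/2}\ge\frac m2\theta^{m/2-1}(s-\theta)_+$ for $\theta\ge1$. Therefore, for all $t$,
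\begin{equation}\label{excess}
\int\mu^m(t)\le C,\qquad\|(\mu(t)-\theta)_+\|_2\le\frac C{m\,\theta^{m/2-1}}.
\end{equation}

\begin{proposition}[rates for a prescribed drift]\label{frozen}
Let $(\rho,\sigma)$ be an admissible pair for $b$ with $\rho\le1$ and $\sigma(1-\rho)=0$. Let $(\mu,P)$ be given by Lemma \ref{exist} with $\mu(0)=\rho(0)$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\sup_{t\le T}d_W(\mu(t),\rho(t))\le C(d,L,T)(\log m)/m$;
\item if $\nabla\cdot b\le-\lambda<0$, then $\sup_{t\le T}d_W(\mu(t),\rho(t))\le C(d,L,T,\lambda)/m$.
\end{enumerate}
\end{proposition}

In both parts, $(n_1,q_1)$ and $(n_2,q_2)$ denote the Lagrangian variables of $(\mu,P)$ and $(\rho,\sigma)$, and we use the notation \eqref{diffs}.

\begin{proof}[Proof of part (i)]
We first bound $\sigma$, using one side of the complementarity relation (cf.\ \cite{DM}). For a.e.\ $t$ and all $h\in(0,t)$, we have $n_2(t)=J(t)$ on $\{q_2(t)>0\}$ and $n_2(t-h)\le J(t-h)$. By \eqref{lag} and \eqref{Abounds},
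\[
\int\Big\la\frac1h\int_{t-h}^tA\nabla q_2\,ds,\nabla q_2(t)\Big\ra=-\int q_2(t)\,\frac{n_2(t)-n_2(t-h)}h\le\Lambda\|q_2(t)\|_1.
\]
At Lebesgue points of $t\mapsto A\nabla q_2\in L^2(\Rd)$, this gives $\|\nabla q_2\|_2^2\le C\|q_2\|_1$. Since $|\{q_2(t)>0\}|\le\Lambda$, inequality \eqref{poincare} gives $\|q_2\|_1\le C\|q_2\|_2\le C\|\nabla q_2\|_2$. Hence $\|\sigma(t)\|_2\le C$ for a.e.\ $t$.

Now apply Theorem \ref{stab} to $(\mu,P)$ and $(\rho,\sigma)$, with $\eta=m^{4/m}-1$. Note that
\[
1-s_*\le\eta\le C(\log m)/m,\qquad(1+\eta)^{m/2-1}\ge m.
\]
Where $P>\sigma$, we have $\rho-\mu\le1-s_*\le\eta$, so the integrand in Theorem \ref{stab} vanishes. Where $P<\sigma$, we have $\rho=1$, so it is at most $\sigma(\mu-1-\eta)_+$. By \eqref{excess} with $\theta=1+\eta$, the integral is at most $Cm^{-2}$. This proves (i).
\end{proof}

For a compressive drift, the saturated region only grows along trajectories. This lets us work directly with the time integral of the pressure, as in the classical theory of Hele-Shaw flow \cite{EJ}. We remove the logarithm with a Hardy-type inequality whose weight is essentially the inverse pressure.

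\begin{proof}[Proof of part (ii)]
Define
\[
v(t)=\int_0^tw\,ds,\qquad\psi=v_+,\qquad Z(t)=\sup_{s\le t}\|\nabla v(s)\|_2.
\]
Since $v(t)$ vanishes outside $E_t$, \eqref{Et} and \eqref{poincare} give $\|v(t)\|_2\le CZ(t)$. By \eqref{liouville}, $\partial_tJ\le-\lambda J$. In particular, $J(s)\ge J(t)$ for $s\le t$. We may therefore apply Lemma \ref{persist} to $n_1$ with $c=s_*J(t)$, and to $n_2$ with $c=J(t)$. This gives
\begin{equation}\label{sat}
\bar\mu(t)\ge s_*\ \text{ a.e.\ on }\{v(t)>0\},\qquad\bar\rho(t)=1\ \text{ a.e.\ on }\{v(t)<0\}.
\end{equation}

We claim that, for a.e.\ $t$,
\begin{equation}\label{hardy}
\int J(1-\bar\mu)_+\psi\le\frac Cm\Big(Z+\frac1m\Big).
\end{equation}
Let $H(s)=s^{1-m}/(m-1)$ for $s\ge s_*$, and extend $H$ to $[0,s_*]$ by its tangent line. Then $H$ is positive, bounded, and convex, and
\[
H'(s)=-\frac1{\beta_\delta(s)+\delta}\ \text{ for }s\ge0,\qquad H(s)-sH'(s)=mH(s)\ \text{ for }s\ge s_*.
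\]
Set $Y=\int JH(\bar\mu)\psi^2$. We differentiate $Y$ using the backward differences $\partial^hf(t)=(f(t)-f(t-h))/h$, as in \cite{AL}. Since $(n,J)\mapsto JH(n/J)$ is convex,
\[
\partial^h\big(JH(\bar\mu)\big)\le H'(\bar\mu)\,\partial^hn_1+\big(H(\bar\mu)-\bar\mu H'(\bar\mu)\big)\,\partial^hJ.
\]
Multiplying by $\psi^2(t)$ and using \eqref{sat}, we find
\[
\partial^hY\le-\int\frac{\psi^2}{\bar P+\delta}\,\partial^hn_1+m\int H(\bar\mu)\psi^2\,\partial^hJ+\int\big(JH(\bar\mu)\big)(t-h)\,\partial^h(\psi^2).
\]
For fixed $m$, the function $\psi\le\int_0^tq_1\,ds$ is bounded, so $\psi^2/(\bar P+\delta)\in L^2(0,T;H^1)$. As $h\to0$, locally in time, $\partial^hn_1\to\nabla\cdot(A_0\nabla\bar P)$ in $L^2_tH^{-1}_x$ and $\partial^h(\psi^2)\to2\psi\,\partial_t\psi$ in $L^1_{t,x}$. The quotients $\partial^hJ$ and the translates of $JH(\bar\mu)$ converge weakly-* in $L^\infty_{t,x}$. Thus, in distributions on $(0,T)$,
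\[
Y'\le\int\Big\la A_0\nabla\bar P,\nabla\frac{\psi^2}{\bar P+\delta}\Big\ra-\lambda mY+2\int JH(\bar\mu)\,\psi\,\partial_t\psi.
\]
With $g=\psi\nabla\bar P/(\bar P+\delta)$, the first integrand equals $2\la A_0g,\nabla\psi\ra-\la A_0g,g\ra\le\la A_0\nabla\psi,\nabla\psi\ra$. This is Picone's inequality. Since $\partial_t\psi\le\bar\mu^m$, \eqref{sat} and \eqref{excess} bound the last term by
\[
\frac2{m-1}\int n_1\psi\le\frac Cm\|\mu\|_2\|\psi\|_2\le\frac CmZ.
\]
Hence $Y'\le-\lambda mY+C(Z+1/m)^2$. As $Y(t)\to0$ when $t\to0$ and $Z$ is nondecreasing,
\[
Y\le\frac Cm\Big(Z+\frac1m\Big)^2\qquad\text{for a.e.\ }t.
\]
For $s\in[s_*,1]$ we have $s^{1-m}\ge e^{(m-1)(1-s)}\ge\frac12(m-1)^2(1-s)^2$. So $(1-\bar\mu)_+^2\le2H(\bar\mu)/(m-1)$ on $\{\psi>0\}$. The Cauchy--Schwarz inequality on $E_t$ now bounds the left side of \eqref{hardy} by $C(Y/m)^{1/2}$, which proves the claim.

To conclude, integrate by parts in time to write
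\begin{equation}\label{volterra}
j(t)=A(t)\nabla v(t)-\int_0^t\partial_sA\,\nabla v\,ds.
\end{equation}
By \eqref{sat}, \eqref{hardy}, and \eqref{excess} with $\theta=1$, for a.e.\ $t$,
\[
\int\la j,\nabla v\ra=\int J(\bar\rho-\bar\mu)v\le\int J(1-\bar\mu)_+\psi+\int J(\bar\mu-1)_+|v|\le\frac Cm\Big(Z+\frac1m\Big).
\]
Inserting \eqref{volterra}, we obtain
\[
\|\nabla v(t)\|_2^2\le CZ(t)\int_0^tZ\,ds+\frac Cm\Big(Z(t)+\frac1m\Big).
\]
By continuity this holds for all $t$. The right side is nondecreasing, so it also bounds $Z(t)^2$. Therefore $Z(t)\le C\int_0^tZ\,ds+C/m$, and Gronwall's inequality gives $Z(T)\le C/m$. The result follows from \eqref{volterra} and \eqref{Wj}.
\end{proof}

\section{Convergence of Gradient Flows}\label{sec:conv}

It remains to restore the nonlocal drift and remove the truncation.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{kinf}, Lemma \ref{Lm} applies to $\rho_m$ with $\delta=0$, $b_1=-\nabla V-k_1*\rho_m$, and $b_2=-k*\rho_m$. Hence
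\begin{equation}\label{rhombound}
\|\rho_m(t)\|_m\le R+C(d,V,K)\qquad\text{for all }t.
\end{equation}
By \ref{LIP} and Proposition \ref{powerprop}, $(\rho,\sigma)$ is an admissible pair for $b=b[\rho]$. From now on let $\delta=m^{-2}$, and let $(\mu,P)$ be the pair from Lemma \ref{exist} with $\mu(0)=\rho(0)$. Set $\epsilon_m=(\log m)/m$ in general, and $\epsilon_m=1/m$ under \ref{COM}. By Proposition \ref{frozen}, $d_W(\mu(t),\rho(t))\le C\epsilon_m$ on $[0,T]$.

Let $D=d_W(\rho_m,\mu)$ and $\bt=\bt_{\rho_m}^\mu$. We apply \eqref{dW} with the velocities $b[\rho_m]-\nabla\rho_m^m/\rho_m$ and $b[\rho]-\nabla P/\mu$. By \eqref{subdiff} and \eqref{Sbounds}, the pressure terms contribute
\[
\int\la\nabla\rho_m^m,\bt-\id\ra+\int\la\nabla P,\bt_\mu^{\rho_m}-\id\ra\le\Se_0(\mu)-\Se_0(\rho_m)+\Se_\delta(\rho_m)-\Se_\delta(\mu)\le\frac3{m^2}.
\]
Therefore
\begin{equation}\label{Dineq}
\frac12\frac d{dt}D^2\le\frac3{m^2}+\int\big\la b[\rho_m]-b[\rho]\circ\bt,\id-\bt\big\ra\,d\rho_m.
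\end{equation}
By \ref{LIP}, \eqref{rhombound}, and Proposition \ref{force}, the integral is at most
\[
LD^2+D\,\|b[\rho_m]-b[\rho]\|_{L^2(\rho_m)}\le LD^2+CD(D+\epsilon_m).
\]
Gronwall's inequality gives $D(t)\le C(D(0)+\epsilon_m)$. Both estimates now follow from the triangle inequality.
\end{proof}

For the global result, we restart the truncated equation at each integer time.

\begin{proof}[Proof of Theorem \ref{global}]
In case (b), take $\lambda_V=0$. In both cases, \ref{LIP} holds with $L=L(V,K)$, and $\nabla\cdot b[\rho]\le-d(\lambda_V+\lambda_K)\le-\lambda$. Fix an integer $i\ge0$, and let $\mu$ be given by Lemma \ref{exist} on $[i,i+1]$, with $b=b[\rho]$ and $\mu(i)=\rho(i)$. By Proposition \ref{frozen}(ii), \eqref{excess}, and Proposition \ref{force},
\begin{equation}\label{unit}
d_W(\mu,\rho)+\|b[\mu]-b[\rho]\|_{L^2(\mu)}\le C/m\qquad\text{on }[i,i+1],
\end{equation}
with $C$ independent of $i$.

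Let $D$ and $\bt$ be as above, and let $x_0=\int(\id-\bt)\,d\rho_m$, so that $|x_0|\le D$. Since $\nabla K$ is odd, the interaction term can be symmetrized:
\begin{align*}
&\int\big\la\nabla K*\rho_m-(\nabla K*\mu)\circ\bt,\id-\bt\big\ra\,d\rho_m\\
&\quad=\frac12\iint\big\la\nabla K(x-y)-\nabla K(\bt(x)-\bt(y)),\,x-y-\bt(x)+\bt(y)\big\ra\,d\rho_m(x)\,d\rho_m(y)\\
&\quad\ge\lambda_K(D^2-|x_0|^2).
\end{align*}
Here both arguments of $\nabla K$ are almost surely points of differentiability, because $\rho_m$ and $\mu$ have densities. It follows that
\[
\int\big\la b[\rho_m]-b[\mu]\circ\bt,\id-\bt\big\ra\,d\rho_m\le-\lambda_VD^2-\lambda_K(D^2-|x_0|^2).
\]
In case (a), the right side is at most $-\lambda D^2$. In case (b), both \eqref{AD} and \eqref{CA} preserve the center of mass, since $\nabla K$ is odd and the pressures belong to $W^{1,1}$. Then $|x_0|\le d_W(\mu,\rho)\le C/m$. In either case, \eqref{Dineq} and \eqref{unit} give
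\[
\frac12\frac d{dt}D^2\le-\lambda D^2+\frac CmD+\frac C{m^2}\le-\frac\lambda2D^2+\frac C{m^2}.
\]
Consequently, for $t\in[i,i+1]$,
\[
d_W(\rho_m(t),\rho(t))\le e^{-\lambda(t-i)/2}d_W(\rho_m(i),\rho(i))+C/m.
\]
Iterating over $i$ and summing the geometric series proves the theorem.
\end{proof}

\section{Sharpness of the Rates}\label{sec:sharp}

As in the stationary lower bound of \cite{PS}, we test against a function supported in the saturated region.

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le2$ and $\int\varphi=1$. Then $\int\varphi\rho_m(t)\ge1-\Lip(\varphi)e_m$, and Jensen's inequality gives
\begin{equation}\label{jensen}
\big(1-\Lip(\varphi)e_m\big)_+^m\le\int\varphi\rho_m^m(t)\le2\int_\Omega\rho_m^m(t)\qquad\text{for all }t\in[0,T].
\end{equation}

In case (i), $\chi_\Omega$ solves \eqref{CA} with $\sigma=0$. Since $b[\chi_\Omega]$ is Lipschitz and vanishes on $\Omega$, we have $\|b[\chi_\Omega]\|_{L^2(\rho_m)}\le Ce_m$. By \eqref{rhombound}, Proposition \ref{force}, and Theorem \ref{main},
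\[
\|b[\rho_m]\|_{L^2(\rho_m)}\le C(e_m+1/m)\le C(\log m)/m.
\]
Let $I=\|\nabla\rho_m^m/\rho_m\|_{L^2(\rho_m)}$. The chain rule \eqref{chain} yields
\[
\int_0^TI^2\,dt\le\frac1{m-1}+C\,\frac{\log m}m\int_0^TI\,dt,
\]
so $\int_0^TI^2\,dt\le C/m$. Choose a time at which $\rho_m^m\in W^{1,1}(\Rd)$ and $I\le Cm^{-1/2}$. The set $\{\rho_m^m>m^{-1/2}\}$ has volume at most $2$. At that time, \eqref{poincare} gives
\[
\int_\Omega\rho_m^m\le m^{-1/2}+\|(\rho_m^m-m^{-1/2})_+\|_1\le m^{-1/2}+CI\le Cm^{-1/2}.
\]
By \eqref{jensen},
\[
\Lip(\varphi)\,e_m\ge1-(Cm^{-1/2})^{1/m}=\Big(\frac12+o(1)\Big)\frac{\log m}m.
\]

In case (ii), $\chi_\Omega$ solves \eqref{CA} with $\sigma=(r^2-|x|^2)_+/2$, where $r$ is the radius of $\Omega$. Suppose that $me_m\to0$ along a sequence. By \eqref{jensen}, $\int\rho_m^m(t)\ge\frac12-o(1)$ uniformly on $[0,T]$. Also $M_2(\rho_m(t))\to M_2(\chi_\Omega)$ uniformly, and $M_2(\chi_\Omega)\le d/12$ by comparison with the centered unit cube. Testing \eqref{AD} with $|x|^2$, we find
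\[
\frac d{dt}M_2(\rho_m)=2d\int\rho_m^m-2M_2(\rho_m)\ge\frac{5d}6-o(1).
\]
This contradicts $M_2(\rho_m(T))-M_2(\rho_m(0))\to0$.
\end{proof}

\section{Appendix}

\subsection{The Truncated Equation}

\begin{proof}[Proof of Lemma \ref{exist}]
In this proof $m$ is fixed, and the bounds may depend on it. We make three approximations.
\begin{itemize}
\item The fields $b_k$ are smooth, compactly supported, uniformly Lipschitz in $x$, and converge to $b$ locally uniformly.
\item The functions $\beta^k$ are smooth, with $\beta^k(0)=0$ and $(\beta^k)'\ge1/k$. They converge to $\beta_\delta$ locally uniformly on $[0,+\infty)$, and their derivatives are locally bounded uniformly in $k$.
\item The probability densities $\mu_k(0)\in C_c^\infty(\Rd)$ are uniformly bounded and converge to $\rho_0$ in $d_W$.
\end{itemize}
The uniformly parabolic equation $\partial_t\mu_k+\nabla\cdot(\mu_kb_k)=\Delta P_k$, with $P_k=\beta^k(\mu_k)$, has a classical solution \cite[Chapter V]{LSU}. It is a probability density, and the maximum principle bounds it uniformly in $k$. Thus $0\le P_k\le C\mu_k$. Testing with $|x|^2$ bounds $M_2(\mu_k(t))$, and hence bounds $\mu_kb_k$ in $L^\infty_tL^2_x$. Testing with $P_k$ then bounds $P_k$ in $L^2_tH^1_x$, so $\partial_t\mu_k$ is bounded in $L^2_tH^{-1}_x$.

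Along a subsequence, $P_k\rightharpoonup P\ge0$ in $L^2_tH^1_x$, and $\mu_k\to\mu$ weakly-* in $L^\infty$ and strongly in $C([0,T];H^{-1}(B))$ for every ball $B$. The limit solves $\partial_t\mu+\nabla\cdot(\mu b)=\Delta P$, and $\mu_kP_k\to\mu P$ in distributions. Passing to the limit in $(P_k-\beta^k(s))(\mu_k-s)\ge0$ gives $(P-\beta_\delta(s))(\mu-s)\ge0$ a.e., for every rational $s\ge0$. Since $\beta_\delta$ is continuous, $P=\beta_\delta(\mu)$. In particular, $\mu\ge s_*\ge1/2$ on $\{P>0\}$.

By the moment bound, $\mu(t)$ is a narrowly continuous curve of probability measures. Its velocity $b-\nabla P/\mu$ is square integrable with respect to $\mu\,dt$, so \eqref{BB} gives $\mu\in C([0,T];\Pt)$.
\end{proof}

\subsection{An Elementary Bound}

\begin{proof}[Proof of inequality \eqref{poincare}]
We may assume $|E|>0$. Let $\tilde f(x)$ be the mean of $f$ over the ball of volume $4|E|$ centered at $x$. Then $\|f-\tilde f\|_r\le C_d|E|^{1/d}\|\nabla f\|_r$, and
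\[
\|\tilde f\|_{L^r(E)}\le|E|^{1/r}\|\tilde f\|_\infty\le4^{-1/r}\|f\|_r\le\tfrac12\|f\|_r.
\]
Hence $\|f\|_r\le\|f\|_{L^r(E^c)}+C_d|E|^{1/d}\|\nabla f\|_r+\frac12\|f\|_r$, and we absorb the last term.
\end{proof}

\end{document}
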